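\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of a characterization of hyperbolicity]{A short proof of the geometric characterization of Gromov hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65.}

\begin{abstract}
Koskela, Lammi and Manojlovi\'c showed that a bounded domain in an Ahlfors regular, annularly quasiconvex length space is Gromov hyperbolic exactly when it satisfies the Gehring--Hayman and ball separation conditions. We give short elementary proofs of both implications. The necessity of the two conditions comes from a single counting lemma.
\end{abstract}

\maketitle

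\section{Introduction}

Let $\Omega\subsetneq\R^n$, $n\ge2$, be a domain, and let $d(z)$ be the distance from $z$ to its boundary. Weighting arc length by $1/d$ produces the \textit{quasihyperbolic metric} of Gehring and Palka \cite{GP},
\[k(x,y)=\inf_\gamma\int_\gamma\frac{ds}{d(z)},\]
where $\gamma$ runs over the rectifiable curves from $x$ to $y$ in $\Omega$. The infimum is attained \cite{GO}, and $[x,y]$ stands for any minimizing curve. One calls $(\Omega,k)$ \textit{Gromov hyperbolic} if, for some $\delta$, each side of each geodesic triangle stays within $k$--distance $\delta$ of the union of the other two sides. Building on work of Bonk, Heinonen and Koskela \cite{BHK}, Balogh and Buckley \cite{BB} described the domains with this property.

\begin{theorem}\label{euclid}
For a domain $\Omega\subsetneq\R^n$, Gromov hyperbolicity of $(\Omega,k)$ is equivalent to the Gehring--Hayman and ball separation conditions taken together.
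\end{theorem}

Both conditions compare $[x,y]$ with an arbitrary curve $\gamma$ from $x$ to $y$. The first asks that $[x,y]$ be at most a constant times as long as $\gamma$. The second asks that $\gamma$ pass within a constant multiple of $d(z)$ of each $z\in[x,y]$.

The metric space version of Theorem \ref{euclid} in \cite{BB} requires a Poincar\'e type assumption. Koskela, Lammi and Manojlovi\'c removed it \cite[Theorem 1.2]{KLM}, and our aim is to give a simple proof of their theorem.

\begin{theorem}\label{main}
Let $(X,d)$ be a locally compact, annularly quasiconvex length space carrying a $Q$--regular measure $\mu$, $Q>1$. Let $\Omega\subsetneq X$ be a bounded domain with inner metric $d_\Omega$. Then $(\Omega,k)$ is Gromov hyperbolic if and only if the Gehring--Hayman condition and the ball separation condition both hold in $(\Omega,d_\Omega)$.
\end{theorem}

Here $Q$--regularity means that $C_{\rm q}^{-1}r^Q\le\mu(B)\le C_{\rm q}r^Q$ for all balls $B\subset X$ of radius $r$. As in \cite{KLM}, $d(z)$ is the distance to the metric boundary of $(\Omega,d_\Omega)$; this equals $\dist(z,\partial\Omega)$ when $X$ is complete. Annular quasiconvexity, boundedness and the restriction $Q>1$ will play no role.

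The proof of necessity in \cite{KLM} uniformizes $(\Omega,k)$ as in \cite{BHK}. It obtains ball separation from a Whitney covering of the new space and Frostman's lemma, and the Gehring--Hayman condition from the proof of the main theorem of \cite{KL}. Sufficiency is quoted from \cite{BB}. More recently, Guo, Huang and Wang \cite{GHW} found a measure-free proof, valid in doubling length spaces. They derive ball separation by an iterative contradiction argument involving three auxiliary classes of curves. They then deduce the Gehring--Hayman condition from ball separation, through a diameter version and a construction of partitions. This also shows that ball separation alone implies hyperbolicity, a stronger statement that we do not reprove.

Our argument obtains both conditions at once. Fix $z,p\in\Omega$ and put $\varphi=\max\{d_\Omega(\cdot,p),d(\cdot)\}$. At $k$--distance about $n$ from $z$, the slope of $\log\varphi$ is at most $n^{-2}$, except on polynomially many unit balls. The shadows of these balls, seen from $z$, are exponentially small. So the distant ones cannot cover a curve that looks large from $z$, and $\log\varphi$ changes by a bounded amount on the way from $z$ to an uncovered point. Taking $p=z$ gives ball separation, and taking $p$ on the curve gives the Gehring--Hayman condition. We also prove sufficiency directly. Only two textbook facts are quoted: the existence of quasihyperbolic geodesics and the four point form of hyperbolicity.

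Several ingredients have earlier sources. Shadows are used for this problem in \cite{KL,KLM}, and counting replaces measure in \cite{GHW}. The chain inequality in Section 3 is Frink's \cite{F}, familiar from the construction of visual metrics. Our main lemma is modelled on the radial estimates for conformal metrics in \cite{BKR}, and its case $p=z$ corresponds to \cite[Lemma 4.1]{KLM}. Matching pieces of a geodesic with disjoint pieces of a competing curve is the classical route to Gehring--Hayman inequalities; see \cite{HR,BKR,KL}. A direct proof of sufficiency was given earlier in \cite[Theorem 1.10]{GHW}. Like that proof, ours uses the Gehring--Hayman condition to keep the two halves of a geodesic apart.

Section 2 fixes the setting, and Section 3 collects elementary estimates and a lemma on shadows. The main lemma is in Section 4. In Section 5 we prove both implications in a general form and deduce Theorem \ref{main}.

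\section{Definitions}

Until the proof of Theorem \ref{main}, $\Omega$ is any length space, with metric written $|x-y|$, and $d\colon\Omega\to(0,\infty)$ is any $1$--Lipschitz function. Length $\ell$, distance $\dist$ and open balls $B(z,r)$ refer to this metric. We set
\[\ell_k(\gamma)=\int_\gamma\frac{ds}{d},\qquad k(x,y)=\inf_\gamma\ell_k(\gamma),\]
and assume that the infimum over curves from $x$ to $y$ is always attained. A minimizing curve is called a \textit{geodesic} and is denoted by $[x,y]$. Its subarcs are again geodesics.

The \textit{Gehring--Hayman condition} and the \textit{ball separation condition} with constant $A\ge1$ require, respectively, that
\begin{gather}
\ell([x,y])\le A\,\ell(\gamma),\tag{GH}\\
B(z,Ad(z))\cap\gamma\ne\emptyset\quad\text{for all }z\in[x,y],\tag{BS}
\end{gather}
for every geodesic $[x,y]$ and every curve $\gamma$ from $x$ to $y$. Since $\Omega$ is a length space, (GH) says that $\ell([x,y])\le A|x-y|$.

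The \textit{Gromov product} is
\[(a|b)_z=\tfrac12\bigl(k(a,z)+k(b,z)-k(a,b)\bigr)\ge0.\]
If $(\Omega,k)$ is Gromov hyperbolic, then there is $\delta\ge1$, depending only on the thinness constant of its triangles, such that
\begin{equation}\label{four}
\min\{(a|b)_z,(b|c)_z\}\le(a|c)_z+\delta\qquad\text{for all }a,b,c,z\in\Omega;
\end{equation}
see \cite[III.H.1.17 and III.H.1.22]{BH}.

Call a set \textit{separated} if its distinct points are at $k$--distance at least $1$. The \textit{packing condition} with constants $N,Q>0$ requires that, for all $p\in\Omega$ and $0<r\le R$,
\begin{equation}\tag{P}
\#V\le N(R/r)^Q\quad\text{for all separated }V\subset\{v:|v-p|\le R,\ d(v)\ge r\}.
\end{equation}

\section{The quasihyperbolic metric and shadows}

Let $\varphi>0$ be $1$--Lipschitz and let $\gamma$ be a rectifiable curve from $u$ to $v$. Differentiating $\log\varphi$ along $\gamma$ gives
\begin{equation}\label{log}
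\Bigl|\log\frac{\varphi(v)}{\varphi(u)}\Bigr|\le\int_\gamma\frac{ds}{\varphi}.
\end{equation}
In particular $|\log(d(v)/d(u))|\le k(u,v)$. Integrating $d$ with respect to quasihyperbolic arc length, we get
\begin{equation}\label{len}
(1-e^{-t})\,d(u)\le\ell(\gamma)\le(e^t-1)\,d(u),\qquad t=\ell_k(\gamma).
\end{equation}
Using almost shortest curves, we also see that
\begin{equation}\label{ball}
d(v)>\frac{d(z)}2\quad\text{and}\quad k(z,v)\le\frac{2|z-v|}{d(z)}<1\quad\text{for }v\in B\Bigl(z,\frac{d(z)}2\Bigr).
\end{equation}
Thus $k$ is continuous.

\begin{lemma}\label{shadow}
Assume \eqref{four} and put $\epsilon=(\log2)/(2\delta)$. Let $\gamma$ be a curve from $a$ to $b$, let $(a|b)_z\le2\delta$, and let $V\subset\Omega$ satisfy
\[\sum_{v\in V}e^{-\epsilon k(z,v)}<\frac1{12}.\]
Then there is $u\in\gamma$ such that $k(v,v')\ge1$ for all $v\in V$ and $v'\in[z,u]$.
\end{lemma}

\begin{proof}
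Write $\theta(x,y)=e^{-\epsilon(x|y)_z}$. By \eqref{four},
\begin{equation}\label{ultra}
\theta(x,y)\le\sqrt2\,\max\{\theta(x,w),\theta(w,y)\}.
\end{equation}
This yields Frink's inequality: for $n\ge1$ and any points $x_0,\dots,x_n$,
\begin{equation}\label{frink}
\theta(x_0,x_n)\le2\sum_{i=1}^n\theta(x_{i-1},x_i).
\end{equation}
Indeed, let $S$ be the sum, and choose $j$ so that the terms with $i<j$, and likewise those with $i>j$, add up to at most $S/2$. By induction on $n$, we have $\theta(x_0,x_{j-1})\le S$ if $j>1$, and $\theta(x_j,x_n)\le S$ if $j<n$. Also $\theta(x_{j-1},x_j)\le S$. At most two applications of \eqref{ultra} give \eqref{frink}.

Define the \textit{shadow} of $v$ to be the open set
\[S(v)=\{u:(u|v)_z>k(z,v)-1\}.\]
If $k(v,v')<1$ for some $v'\in[z,u]$, then $u\in S(v)$, because
\[k(z,u)-k(u,v)>k(z,v')-1>k(z,v)-2.\]
So if the lemma fails, the shadows of the points of $V$ cover $\gamma$. Since $\gamma$ is connected, there are then distinct $v_1,\dots,v_n\in V$ and points $a=u_0,u_1,\dots,u_n=b$ with $u_{i-1},u_i\in S(v_i)$. Applying \eqref{frink} to $u_0,v_1,u_1,\dots,v_n,u_n$ and using $e^\epsilon\le\sqrt2$, we reach the contradiction
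\[\frac12\le\theta(a,b)\le4e^\epsilon\sum_{i=1}^ne^{-\epsilon k(z,v_i)}<\frac12.\qedhere\]
\end{proof}

\section{The main lemma}

\begin{lemma}\label{mainlemma}
Assume \eqref{four} and {\rm(P)}. There is $M=M(\delta,N,Q)\ge1$ with the following property. Let $p,z\in\Omega$, put
\[\varphi(v)=\max\{|v-p|,d(v)\},\]
and let $\gamma$ be a curve from $a$ to $b$ with $(a|b)_z\le2\delta$. Then some $u\in\gamma$ satisfies
\[M^{-1}\varphi(z)\le\varphi(u)\le M\varphi(z).\]
\end{lemma}

\begin{proof}
For $n\ge1$ let
\[E_n=\{v:n\le k(z,v)<n+1,\ \varphi(v)\le n^2d(v)\}.\]
On $E_n$ we have $|\log(d(v)/d(z))|<n+1$. Hence $E_n$ splits into $2n+2$ parts, on each of which $r\le d(v)\le er$ for some $r>0$, and therefore $|v-p|\le en^2r$. By (P), a maximal separated subset $V_n$ of $E_n$ has at most $(2n+2)N(en^2)^Q$ points.

With $\epsilon$ as in Lemma \ref{shadow}, choose $n_0=n_0(\delta,N,Q)\ge2$ so that
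\[\sum_{n\ge n_0}(2n+2)N(en^2)^Qe^{-\epsilon n}<\frac1{12}.\]
Lemma \ref{shadow} applies to $V=\bigcup_{n\ge n_0}V_n$ and gives a point $u\in\gamma$. By maximality, every point of $E_n$ is at $k$--distance less than $1$ from $V_n$. So $[z,u]$ misses $E_n$ for all $n\ge n_0$.

Let $v_t$ be the point of $[z,u]$ with $k(z,v_t)=t$. The ratio $d(v_t)/\varphi(v_t)$ is always at most $1$, and it is at most $n^{-2}$ if $n_0\le n\le t<n+1$. Since $\varphi$ is $1$--Lipschitz, \eqref{log} gives
\[\Bigl|\log\frac{\varphi(u)}{\varphi(z)}\Bigr|\le\int_0^{k(z,u)}\frac{d(v_t)}{\varphi(v_t)}\,dt\le n_0+\sum_{n\ge n_0}\frac1{n^2}\le n_0+1.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main}}

We treat necessity first.

\begin{theorem}\label{nec}
If $(\Omega,k)$ is Gromov hyperbolic and {\rm(P)} holds, then {\rm(GH)} and {\rm(BS)} hold with a constant depending only on $\delta$, $N$ and $Q$.
\end{theorem}

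\begin{proof}
Fix a geodesic $[x,y]$ and a curve $\gamma$ from $x$ to $y$. Note that $(x|y)_z=0$ for every $z\in[x,y]$. Lemma \ref{mainlemma} with $p=z$ therefore gives $u\in\gamma$ with $|u-z|\le Md(z)$. This is (BS), with constant $2M$.

For (GH) we may assume that $\gamma$ is rectifiable. Put $L=k(x,y)$. If $L\le2\delta+1$, then \eqref{len} gives
\[\ell([x,y])\le(e^L-1)\,d(x)=e^L(1-e^{-L})\,d(x)\le e^{2\delta+1}\ell(\gamma).\]
Otherwise, divide $[x,y]$ by points $x=z_0,z_1,\dots,z_n=y$ into arcs of equal quasihyperbolic length $\tau\in[2\delta+1,4\delta+2]$. The continuous function
\[f(u)=k(x,u)-k(y,u)\]
satisfies $f(z_j)=2j\tau-L$. Let $u_j$ be the first point of $\gamma$ with $f(u_j)=f(z_j)$. These points occur in order along $\gamma$, so the subcurves $\gamma_j$ from $u_{j-1}$ to $u_j$ have total length at most $\ell(\gamma)$.

Fix $j\ge1$ and write $z=z_j$. For every $u$,
\[(u|y)_z-(u|x)_z=\tfrac12\bigl(f(u)-f(z)\bigr).\]
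Thus $(u_j|x)_z=(u_j|y)_z$, and this number is at most $\delta$ by \eqref{four}. The same identity gives $(u_{j-1}|x)_z\ge\tau>2\delta$. By \eqref{four} again,
\[\min\{(u_j|u_{j-1})_z,(u_{j-1}|x)_z\}\le(u_j|x)_z+\delta\le2\delta,\]
and hence $(u_{j-1}|u_j)_z\le2\delta$. So Lemma \ref{mainlemma} applies to $\gamma_j$ with $p=u_j$. It gives $u\in\gamma_j$ with
\[d(z_j)\le M\max\{|u-u_j|,d(u)\}\le M\bigl(\ell(\gamma_j)+d(u_j)\bigr).\]
Since $f$ is $2$--Lipschitz for $k$, we have $\ell_k(\gamma_j)\ge\tau\ge1$. Then \eqref{len} shows that $d(u_j)\le2\ell(\gamma_j)$, and so $d(z_j)\le3M\ell(\gamma_j)$. A last use of \eqref{len} gives
\[\ell([x,y])\le e^\tau\sum_{j=1}^nd(z_j)\le3Me^{4\delta+2}\,\ell(\gamma).\qedhere\]
\end{proof}

Sufficiency does not need (P). The next lemma says that a competing curve either comes quasihyperbolically close to a given point of a geodesic, or passes through a nearby point where $d$ is comparatively small.

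\begin{lemma}\label{pinch}
Assume {\rm(GH)} and {\rm(BS)} with constant $A$, and put $T=720A^6$. Let $z\in[x,y]$, $r=d(z)$ and $h=\dist(\cdot,[x,y])$. If a curve $\gamma$ from $x$ to $y$ misses $B(z,r/2)$, then some $q\in\gamma$ satisfies
\begin{equation}\label{slice}
\frac r{20A}\le h(q)\le|q-z|\le3A^2r
\end{equation}
and at least one of the inequalities $k(z,q)\le T$ and $h(q)>9A^2d(q)$.
\end{lemma}

\begin{proof}
Put $s=r/(20A)$, and let $[x,z]$ and $[z,y]$ be the two halves of $[x,y]$. We first observe that
\begin{equation}\label{halves}
\text{a point within $3s$ of both halves lies in $B(z,r/2)$.}
\end{equation}
Indeed, suppose that $v$ is within $3s$ of $v_1\in[x,z]$ and of $v_2\in[z,y]$. Then (GH) gives $|v_1-z|+|z-v_2|\le6As$, so $|v-z|\le3s+3As<r/2$.

Let $b$ be the first point of $\gamma$ within $s$ of $[z,y]$, and let $a$ be the last point up to $b$ that is within $s$ of $[x,z]$. By \eqref{halves}, $a\ne b$. Hence $h\ge s$ on the subcurve $\Gamma$ of $\gamma$ from $a$ to $b$. Join $a$ to some $a'\in[x,z]$, and $b$ to some $b'\in[z,y]$, by curves $\alpha$ and $\beta$ of length less than $2s$. By (BS) for the subarc $[a',b']$ of $[x,y]$, the curve $\alpha\cup\Gamma\cup\beta$ meets $B(z,Ar)$. So some $u\in\Gamma$ has $|u-z|\le Ar+2s\le2Ar$. If $k(z,u)\le T$, take $q=u$.

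Suppose that $k(z,u)>T$. Since $\ell([z,u])\le2A^2r$ by (GH), there is $p\in[z,u]$ with
\[d(p)<\frac{2A^2r}T=\frac s{18A^3}.\]
By \eqref{ball}, $p\notin B(z,r/2)$. By \eqref{halves} and symmetry, we may thus assume that $\dist(p,[x,z])>3s$. Then $B(p,Ad(p))\subset B(p,s)$ misses $[x,z]\cup\alpha$. But $[x,z]\cup\alpha\cup\Gamma$ contains a curve from $z$ to $u$. So (BS) for $[z,u]$ gives a point $q\in\Gamma\cap B(p,Ad(p))$. It satisfies $h(q)\ge s$ and $|q-z|\le s+2A^2r\le3A^2r$, and
\[9A^2d(q)\le18A^3d(p)<s\le h(q).\qedhere\]
\end{proof}

\begin{theorem}\label{suf}
If {\rm(GH)} and {\rm(BS)} hold with constant $A$, then the geodesic triangles of $(\Omega,k)$ are $2000A^6$--thin.
\end{theorem}

\begin{proof}
Consider a triangle with vertices $x,y,w$. Put $\gamma=[x,w]\cup[w,y]$, and let $h$ and $T$ be as in Lemma \ref{pinch}. We begin by cutting off the corner at $w$.

Let $m$ be the first point of $[x,w]$ with $h(m)=4Ad(m)$. Put $\rho=h(m)$ and $B=B(m,\rho/2)$. The ball $B(m,Ad(m))=B(m,\rho/4)$ misses $[x,y]$, so by (BS) for $[x,w]$ it meets $[w,y]$. Hence a curve $\kappa$ of length less than $\rho/4$ joins $m$ to some $m'\in[w,y]$. If there is no such point $m$, put $m=m'=w$ and $\kappa=B=\emptyset$. In either case let
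\[\gamma'=[x,m]\cup\kappa\cup[m',y],\]
where $[x,m]$ and $[m',y]$ are subarcs of the sides. Note that $h\le4Ad$ on $[x,m]\cup[x,y]$. We claim that
\begin{equation}\label{good}
q\in\gamma\quad\text{and}\quad h(q)\le9A^2d(q)\qquad\text{for all }q\in\gamma'\setminus B.
\end{equation}
Since $\kappa\subset B$, only the inequality for $q\in[m',y]$ needs proof. By (BS) for $[m',y]$, the ball $B(q,Ad(q))$ contains a point $v$ of $\kappa\cup[x,m]\cup[x,y]$. If $v\notin\kappa$, then
\[h(q)\le Ad(q)+4Ad(v)\le Ad(q)+4A(A+1)d(q)\le9A^2d(q).\]
If $v\in\kappa$, we use $|q-m|\ge\rho/2$. This gives $Ad(q)\ge|q-m|-\rho/4\ge|q-m|/2$, and so $h(q)\le\rho+|q-m|\le3|q-m|\le6Ad(q)$. Thus \eqref{good} holds.

Let $Z$ be the set of points of $[x,y]$ whose $k$--distance to $\gamma$ exceeds $T$, and let $z\in Z$. By \eqref{ball}, the ball $B(z,d(z)/2)$ misses $\gamma$. It also misses $\kappa$, because $h<d$ on this ball while $d\le\rho/2<h$ on $\kappa$. So Lemma \ref{pinch} applies to $\gamma'$. By \eqref{good}, the point $q$ that it provides must lie in $B$. In particular, $Z$ is empty if $B$ is. Otherwise $\rho/2\le h(q)\le3\rho/2$, and \eqref{slice} yields
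\[\frac\rho{6A^2}\le d(z)\le30A\rho,\qquad|z-m|\le91A^3\rho\qquad\text{for all }z\in Z.\]
By (GH), a subarc of $[x,y]$ contained in $Z$ therefore has length at most $182A^4\rho$, and hence quasihyperbolic length at most $1092A^6$. Since $x\notin Z$, every point of $[x,y]$ is within $k$--distance $T+1092A^6\le2000A^6$ of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $|x-y|=d_\Omega(x,y)$. With this metric, $\Omega$ is a locally compact, non-complete length space. In any such space the distance $d(z)$ to the metric boundary is positive and $1$--Lipschitz, and quasihyperbolic geodesics exist between all pairs of points \cite[Proposition 2.8]{BHK}. So we are in the setting of Section 2. By Theorems \ref{nec} and \ref{suf}, it remains to check (P).

Let $V$ be as in (P), and let $v,v'\in V$ be distinct. If $d(v,v')<r/2$, then a curve in $X$ of length less than $r/2$ joins them. It cannot leave $\Omega$, since $d(v)\ge r$. Then $k(v,v')<1$ by \eqref{ball}, which is impossible. Hence the balls in $X$ of radius $r/4$ centered at the points of $V$ are disjoint. They lie in the ball of radius $2R$ about $p$, and comparing measures gives $\#V\le C_{\rm q}^2(8R/r)^Q$.
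\end{proof}

The last paragraph uses the measure only to count separated points, so the proof works in every locally compact doubling length space. It also works for the quasiconvex spaces of \cite[Theorem 5.1]{KLM}, whose measure is upper regular and regular on Whitney type balls. There one takes the inner metric for $|x-y|$ and compares the measures of disjoint balls of radius $cr$, with $c$ small in terms of the data. The rough starlikeness assumed in that theorem is not needed.

\end{document}
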